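\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gr}{\mathcal{G}}

\begin{document}

\title[Finite covers detect polynomial growth]{A Short Proof that Finite Covers Detect the Polynomial Growth of Free Group Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Piggott's theorem that the degree of a polynomially growing free group automorphism is realised on the abelianisation of a characteristic subgroup of finite index. The degree must be measured on conjugacy classes. The original statement uses word length and has counterexamples, and we determine exactly when it holds. The proof uses only the triangular shape of a graph representative and Marshall Hall's theorem.
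\end{abstract}
\maketitle

An automorphism of a free group may grow quickly and yet act trivially on homology. One hopes to recover the lost growth in a subgroup of finite index. Hanany \cite[Theorem 1.4]{Han} has recently shown that exponential growth can be recovered, building on theorems of Liu \cite{Liu} and Hadari \cite{Had}. Polynomial growth was treated in 2004 by Piggott \cite{Pig}, through a detailed analysis of improved relative train tracks. We know of no other proof of his result.

Let $F$ be a free group of finite rank at least two, with a fixed basis. Write $|g|$ for the length of $g\in F$ and $\|g\|$ for the length of its cyclic reduction. For $\phi\in\Aut(F)$, let $\Gr_\phi(n)$ be the largest value of $|\phi^n(a)|$ on the basis, and let $\Gr^{\ab}_\phi$ be the corresponding function for $F^{\ab}$. We call $\phi$ \emph{polynomially growing} if $\Gr_\phi$ is bounded by a polynomial. In that case $d(\phi)$ denotes the least integer $d\ge0$ such that $\|\phi^n(g)\|=O(n^d)$ for every $g\in F$. We write $u\asymp v$ if $u=O(v)$ and $v=O(u)$.

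\begin{thm}[Main Theorem]\label{Main}
Let $\phi\in\Aut(F)$ be polynomially growing. There is a characteristic subgroup $S\le F$ of finite index such that $\theta:=\phi|_S$ satisfies
\[
\Gr^{\ab}_\theta(n)\asymp n^{d(\phi)}.
\]
No characteristic subgroup of finite index gives faster growth.
\end{thm}

The conclusion asserted in \cite[Theorem 0.1]{Pig} is that, for some such $S$,
\begin{equation}\label{Literal}
\Gr^{\ab}_\theta\simeq\Gr_\theta\simeq\Gr_\phi ,
\end{equation}
where $\simeq$ is a coarser relation than $\asymp$ (see \S\ref{Growth}). \emph{This is false for some $\phi$} (Example \ref{Counter}). The train track theorem provides a representative of an outer class, whereas \cite{Pig} applies it to an automorphism, and composing with an inner automorphism can change the degree of $\Gr_\phi$. The following corollary establishes \eqref{Literal} for every $\phi$ for which it is true. It also shows that one extra generator repairs the remaining cases.

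\begin{cor}\label{Cor}
Let $\phi\in\Aut(F)$ be polynomially growing.
\begin{enumerate}
\item Some characteristic subgroup of finite index satisfies \eqref{Literal} if and only if $\Gr_\phi\simeq n^{d(\phi)}$.
\item This condition holds if a positive power of $\phi$ fixes a non-trivial element.
\item It always holds for the automorphism $\phi_+:=\phi*\mathrm{id}$ of $F*\langle z\rangle$, and $\Gr_{\phi_+}=\Gr_\phi$.
\end{enumerate}
\end{cor}

Here is the idea of the proof. Represent a power of $\phi$ by a graph map, and let $s$ and $t$ be two lifts of this map to the universal cover. We prove that the growth of the sequence $s^nt^{-n}\in F$ is always detected by a homomorphism from a subgroup of finite index to $\Z$. This statement about pairs admits an induction on the number of edges. The top edge cuts the path of $s^nt^{-n}$ into pieces, each governed by a pair of lifts for a smaller graph. We choose a fastest family of pieces, take a cochain that detects it, and set the cochain to zero away from that family. Nothing is then left to cancel its contribution.

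Several ingredients come from earlier work. The plan of sending cancelling subpaths to different sheets, by rolling infinite rays into loops and completing to a cover, is Piggott's. So is the use of his ``well-chosen'' loops in \S\ref{Translate}. Induction on the splitting given by the top edges is standard; see \cite{Mac,Lev,AHK,Mut}. Much deeper separability results for free-by-cyclic groups than our Lemma \ref{Sep} are proved in \cite{DHKT}, and we do not use them. The saving comes from the induction on pairs. It requires no analysis of Nielsen paths or exceptional paths, and one argument replaces the linear, quadratic and higher cases of \cite{Pig}. The Main Theorem rests on two quoted results, Theorems \ref{Hall} and \ref{BFH}.

In \S\ref{Growth} we record elementary facts about growth and deduce Corollary \ref{Cor}. In \S\ref{Graphs} and \S\ref{Triangular} we set up covers and lifts and prove the Separation Lemma. In \S\ref{Translate} we reduce the Main Theorem to the statement about pairs, the Detection Theorem, which we prove in \S\ref{Elliptic} and \S\ref{Hyperbolic}.

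\section{The growth of words and of conjugacy classes}\label{Growth}

Throughout, $S$ and $S_0$ denote characteristic subgroups of finite index in $F$. Every subgroup of finite index contains one.

As in \cite{Pig}, write $u\preceq v$ if $u(n)\le Av(Bn+C)+Dn+E$ for some constants $A,\dots,E$, and write $u\simeq v$ if $u\preceq v\preceq u$. This relation identifies bounded with linear growth and distinguishes the functions $n,n^2,n^3,\dots$.

\begin{lem}[Properties of growth]\label{Basic}
Let $\phi$ be polynomially growing and let $\theta=\phi|_S$. Then:
\begin{enumerate}
\item[(G1)] $d(\phi^r)=d(\phi)$ for each $r\ge1$;
\item[(G2)] $\Gr_\theta\asymp\Gr_\phi$;
\item[(G3)] $\Gr^{\ab}_\theta\asymp n^{d'}$ for some integer $d'$ with $0\le d'\le d(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (G1) follows from $\|\phi(g)\|\le\Gr_\phi(1)\|g\|$. The word lengths of $S$ and $F$ are comparable on $S$. Each basis element $a$ has a power $a^N\in S$, and $|\phi^n(a)|\le|\phi^n(a^N)|$. These two facts give (G2).

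For $g\in S$, the element $\theta^n(g)$ is conjugate in $F$ to an element of $S$ of length $\|\phi^n(g)\|$. Since $F$ acts on $S^{\ab}$ through the finite group $F/S$, we obtain $\Gr^{\ab}_\theta=O(n^{d(\phi)})$. The eigenvalues of $\theta$ on $S^{\ab}$ therefore have modulus at most one. Their product is $\pm1$, so all have modulus one, and (G3) follows from the Jordan form.
\end{proof}

\begin{eg}[Failure of \eqref{Literal}]\label{Counter}
The following automorphism is due to Bridson and Groves; see the examples after \cite[Lemma 2.3]{Lev}. On $F=\langle a,b\rangle$, put $\psi(a)=a$, $\psi(b)=ba$ and $\phi(g)=b\psi(g)b^{-1}$. Then
\[
\phi^n(g)=w_n\psi^n(g)w_n^{-1},\qquad w_n=b\cdot ba\cdot ba^2\cdots ba^{n-1}.
\]
Thus $|\phi^n(a)|=n^2-n+3$ and $\Gr_\phi\asymp n^2$. But $d(\phi)=d(\psi)=1$, so (G3) gives $\Gr^{\ab}_\theta=O(n)$ for every $S$.
\end{eg}

\begin{proof}[{\bf Proof that the Main Theorem implies Corollary \ref{Cor}}]
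Put $d=d(\phi)$. By the Main Theorem and (G2), we always have $n^d=O(\Gr_\phi)$. The condition in (1) is therefore equivalent to $\Gr_\phi\preceq n^d$. It is sufficient by the Main Theorem and (G2), and necessary by (G3).

Levitt \cite[Lemma 2.3(2)]{Lev} shows that if a polynomially growing automorphism $\alpha$ fixes a non-trivial element, then every element grows under $\alpha$ with degree at most $\max\{d(\alpha),1\}$. Applying this to a power of $\phi$ gives (2). For (3), note that $\|\phi_+^n(za)\|=1+|\phi^n(a)|$ for $a\in F$, so $\Gr_{\phi_+}=\Gr_\phi=O(n^{d(\phi_+)})$.
\end{proof}

\section{Graphs, covers and cochains}\label{Graphs}

\begin{thm}[Hall \cite{Hall}, Stallings \cite{Sta}]\label{Hall}
Every locally injective morphism $Y\to X$ of finite connected graphs extends to a finite covering $X'\to X$, where $X'$ contains $Y$ as a subgraph.
\end{thm}

To construct $X'$, add vertices until all vertex fibres have the same size, and extend the partial bijection over each edge of $X$ to a bijection. We also use two familiar consequences. A finitely generated free group is residually finite, and each of its non-trivial elements belongs to a basis of a subgroup of finite index.

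From now on $F$ is the deck group of the universal cover $\tilde G$ of a finite connected graph $G$. We allow $F$ to have any finite rank. Let $V$ be the vertex set of $\tilde G$, and let $[x,y]$ be the reduced path from $x$ to $y$. We take $|g|$ to be the length of $[o,go]$ for a fixed $o\in V$; this is comparable with word length. For fixed $x,y\in V$, the path $[x,gy]$ has length $|g|+O(1)$.

Let $\lambda$ be an $S$-invariant integral $1$-cochain on $\tilde G$. For $g\in S$, the number $\lambda(g):=\lambda[x,gx]$ does not depend on $x\in V$, and this defines a homomorphism $S\to\Z$. Every homomorphism $S\to\Z$ arises in this way, because $S$ is the fundamental group of $S\backslash\tilde G$. For $g\in S$ we have
\begin{equation}\label{Cochain}
\lambda[x,gy]=\lambda(g)+\lambda[x,y]\qquad\text{and}\qquad\lambda(g)=O(|g|).
\end{equation}

\section{Triangular representatives}\label{Triangular}

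\subsection{Triangular maps and their lifts}

\begin{defn}
Orient and order the edges of $G$ as $e_1,\dots,e_m$. Let $G_i$ consist of all the vertices together with $e_1,\dots,e_i$. A map $f\colon G\to G$ is \emph{triangular} if it fixes every vertex and $f(e_i)=e_iu_i$ for each $i$, where $u_i$ is a closed, possibly trivial, edge path in $G_{i-1}$.
\end{defn}

\begin{thm}[Bestvina, Feighn, Handel {\cite[Theorem 5.1.5]{BFH}}]\label{BFH}
If $\phi$ is polynomially growing, then the outer class of some positive power of $\phi$ is represented by a triangular map of a finite connected graph.
\end{thm}

Fix a triangular map $f$. It has a triangular inverse $\bar f$ on homotopy classes of edge paths, defined inductively by $\bar f(e_i)=e_i\bar f(u_i)^{-1}$. So each lift of $f$ to $\tilde G$ permutes $V$. By a \emph{lift} we mean one of these permutations. The lifts form a single coset $Ft=tF$, and each vertex is fixed by exactly one of them. Together with $F$ they generate a group $\Gamma$, in which $F$ is normal with cyclic quotient. In particular, $s^nt^{-n}\in F$ for any lifts $s$ and $t$.

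Each $S$ is normal in $\Gamma$, so $\Gamma$ permutes the finite set $S\backslash V$. Call $k\ge1$ a \emph{period} of $S$ if $\gamma^k$ acts trivially on $S\backslash V$ for all $\gamma\in\Gamma$. Periods exist, and multiples of periods are periods. Since $F$ acts freely on $V$,
\begin{equation}\label{Period}
s^kt^{-k}\in S\quad\text{for all lifts $s,t$ and all periods $k$ of $S$.}
\end{equation}

\subsection{The tree of the top edge}

Suppose that $m\ge1$. Collapse each component of the preimage of $G_{m-1}$ in $\tilde G$ to a point. The result is a tree $T$, whose vertices are these components and whose edges are the preimages of $e_m$. An edge $\epsilon$ of $T$ is determined by its initial vertex $x_\epsilon\in V$.

A lift $s$ permutes the components, because $f$ and $\bar f$ preserve $G_{m-1}$. It maps $\epsilon$ to the preimage of $e_m$ starting at $sx_\epsilon$, followed by a path within one component. Hence $\Gamma$ acts on $T$, preserving the orientations of edges, and $x_{\gamma\epsilon}=\gamma x_\epsilon$. This has two consequences.
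\begin{enumerate}
\item[(T1)] The group $F$ acts freely on the edges of $T$. Each edge $\epsilon$ is fixed by exactly one lift, namely the lift fixing $x_\epsilon$.
\item[(T2)] If $k$ is a period of $S$ and $\gamma\in\Gamma$, then $\gamma^k$ acts trivially on the finite graph $S\backslash T$.
\end{enumerate}
As usual, an element of $\Gamma$ is \emph{elliptic} if it fixes a vertex of $T$. Otherwise it is \emph{hyperbolic}, and translates along an axis.

For a vertex $v$ of $T$, the \emph{block} $B_v$ is the subtree of $\tilde G$ formed by the component $v$ and the preimages of $e_m$ which terminate in it. Each edge of $\tilde G$ lies in exactly one block, and $gB_v=B_{gv}$ for $g\in F$. If $\epsilon$ is incident to $v$, then $x_\epsilon\in B_v$.

Given an $S$-invariant cochain, its \emph{cut-off to $Sv$} is the cochain which agrees with it on $B_w$ for $w\in Sv$ and vanishes on all other blocks. The cut-off is again $S$-invariant.

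\subsection{The Separation Lemma}

Call a set $C$ of vertices of $T$ \emph{separable} if, for each vertex $v\notin C$, there is an $S$ with $Sv\cap C=\emptyset$. Any smaller $S$ then works too, so finite unions of separable sets are separable.

\begin{lem}[The Separation Lemma]\label{Sep}
If $\gamma\in\Gamma$ is hyperbolic or trivial, then every $\langle\gamma\rangle$-orbit of vertices of $T$ is separable. In particular, finite sets and the vertex sets of axes are separable.
\end{lem}

\begin{proof}
Let $v\notin\langle\gamma\rangle w$, and let $Y\subset T$ be the subtree spanned by the orbits of $v$ and $w$. The group $\langle\gamma\rangle$ acts freely on $Y$ with finite quotient. So, up to this action, $Y$ has finitely many pairs of distinct adjacent edges. For each representative pair, (T1) shows that at most one element of $F$ takes the first edge to the second, and this element is non-trivial. Choose $S$ avoiding these finitely many elements. As $S$ is normal in $\Gamma$, the map $Y\to X:=S\backslash T$ is locally injective.

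Let $k$ be a period of $S$. By (T2), this map factors through a locally injective morphism $\langle\gamma^k\rangle\backslash Y\to X$. Extend the latter to a finite covering $X'\to X$ by Theorem \ref{Hall}. Since $T$ is simply connected, $T\to X$ lifts to a map $h\colon T\to X'$ which restricts to the quotient map on $Y$. Thus $h(v)\notin h(\langle\gamma\rangle w)$.

There are only finitely many maps $T\to X'$ lifting $T\to X$, and $S$ permutes them by precomposition. So $h$ is invariant under a subgroup $K$ of finite index. Then $h$ is constant on $Kv$, and $Kv$ misses $\langle\gamma\rangle w$.
\end{proof}

\section{Reducing the Main Theorem to pairs of lifts}\label{Translate}

\begin{defn}
Let $d\ge1$ be an integer. A pair $(s,t)$ of lifts \emph{has degree $d$} if the following hold:
\begin{enumerate}
\item[(D1)] $|s^nt^{-n}|=O(n^d)$;
\item[(D2)] there are a subgroup $S$, a period $k$ of $S$, a homomorphism $\lambda\colon S\to\Z$ and $c>0$ such that $\lambda(s^nt^{-n})\ge cn^d$ for all large $n\in k\N$.
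\end{enumerate}
We then write $\deg(s,t)=d$. We also put $\deg(s,s)=0$.
\end{defn}

By \eqref{Cochain}, the degree is the least $d\ge0$ for which (D1) holds. It is symmetric in $s$ and $t$, as one sees on replacing $\lambda$ by $-\lambda$. In (D2) it suffices to find $\lambda$ on an arbitrary subgroup of finite index, since we may restrict $\lambda$ and replace $k$ by a multiple.

\begin{thm}[The Detection Theorem]\label{Detect}
Every pair of distinct lifts of a triangular map has a degree.
\end{thm}

\begin{proof}[{\bf Proof that the Detection Theorem implies the Main Theorem}]
Put $d=d(\phi)$. By (G3), we may assume that $d\ge1$, and it suffices to find $S$ for which $\Gr^{\ab}_\theta$ is not $O(n^{d-1})$. By Theorem \ref{BFH}, some power $\phi^r$ is conjugation by a lift $t$ of a triangular map $f$. By (G1), there is $g\in F$ such that $\|\phi^{rn}(g)\|$ is not $O(n^{d-1})$.

Let $e_i$ be the highest edge in the reduced circuit of $g$. After inverting $g$ if necessary, we may write this circuit as a reduced loop $\alpha$ in $G_i$ which begins with $e_i$ and does not end with $\bar e_i$. The reduced form $\alpha_j$ of $f^j(\alpha)$ has the same properties. Indeed, $f$ takes non-trivial reduced paths in $G_{i-1}$ to homotopically non-trivial paths in $G_{i-1}$. So no occurrence of $e_i$ or $\bar e_i$ is ever cancelled, and a terminal subpath $\bar e_i\delta$ with $\delta\subset G_{i-1}$ non-trivial keeps this form. It follows that each $\alpha_j$ is cyclically reduced and that the concatenation $\alpha_0\alpha_1\cdots\alpha_{n-1}$ is reduced.

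Choose $x\in V$ so that $[x,gx]$ projects to $\alpha$. Let $p$ be the lift fixing $x$, and put $q=gpg^{-1}$ and $s=gp$. Then $\alpha_j$ is the projection of
\[
[p^jx,\,p^jgx]=[x,\,p^jq^{-j}gx].
\]
Its length is comparable with $\|\phi^{rj}(g)\|$, so $\deg(p,q)\ge d$. By (D2) and \eqref{Cochain}, the length of $\alpha_j$ is at least a positive multiple of $j^d$ along an arithmetic progression. Now $[s^jx,s^{j+1}x]$ also projects to $\alpha_j$, so $[x,s^np^{-n}x]$ projects to $\alpha_0\cdots\alpha_{n-1}$. Summing lengths gives $\deg(s,p)\ge d+1$.

Take $S$, $k$ and $\lambda$ from (D2) for the pair $(s,p)$, and put $w=s^kp^{-k}\in S$. Then
\[
s^{kn}p^{-kn}=\prod_{j=0}^{n-1}p^{kj}wp^{-kj}.
\]
By \eqref{Period}, $p^k$ acts on $S^{\ab}$ in the same way as $t^k$, that is, as $\theta^{rk}$. Hence
\[
\sum_{j=0}^{n-1}\lambda\bigl(\theta^{rkj}(w)\bigr)\ge cn^{d+1}\quad\text{for large }n,
\]
and $\Gr^{\ab}_\theta$ is not $O(n^{d-1})$.
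\end{proof}

\section{The Detection Theorem in the elliptic case}\label{Elliptic}

We argue by induction on the number $m$ of edges. If $m=0$, there is only one lift. Let $m\ge1$, and assume the theorem for graphs with fewer edges.

\emph{Two distinct lifts $s,t$ which fix the same vertex $v$ of $T$ have a degree.} Indeed, $v$ is the universal cover of a component of $G_{m-1}$, and $s,t$ restrict to distinct lifts of the triangular map on this component. The inductive hypothesis gives (D1) and (D2) in the deck group $F_v$ of $v$. As $F_v$ is a free factor of $F$, we may compose $\lambda$ with a retraction $F\to F_v$ to obtain (D2) in $F$.

\begin{lem}[The Segment Lemma]\label{Segment}
Let $s$ and $t$ be elliptic lifts. Then $\deg(s,t)$ is defined. Moreover, there is a finite set $P$ of vertices of $T$ with the following property: if $\lambda$ is an $S$-invariant cochain vanishing on $B_v$ for all $v\in P$, then $\lambda(s^nt^{-n})=0$ for every period $n$ of $S$.
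\end{lem}

\begin{proof}
Assume that $s\ne t$. Let $P=\{v_0,\dots,v_N\}$ list the vertices of a geodesic in $T$ from a vertex fixed by $s$ to a vertex fixed by $t$. For $1\le j\le N$, let $p_j$ be the lift fixing the edge from $v_{j-1}$ to $v_j$. Put $p_0=s$ and $p_{N+1}=t$. Then
\begin{equation}\label{Telescope}
s^nt^{-n}=\prod_{j=0}^{N}p_j^np_{j+1}^{-n},
\end{equation}
and both $p_j$ and $p_{j+1}$ fix $v_j$. If $n$ is a period of $S$, the $j$th factor lies in $S$ and preserves $v_j$. An $S$-invariant cochain can therefore be evaluated on this factor along a path in $B_{v_j}$. This proves the second assertion.

Choose $i$ maximising $d:=\deg(p_i,p_{i+1})$. We have $d\ge1$ because $s\ne t$, and \eqref{Telescope} gives (D1). Let $\lambda_0$ be an $S_0$-invariant cochain satisfying (D2) for $(p_i,p_{i+1})$. By the Separation Lemma, choose $S\le S_0$ with $Sv_i\cap P=\{v_i\}$, and let $\lambda$ be the cut-off of $\lambda_0$ to $Sv_i$. For every period $n$ of $S$,
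\[
\lambda(s^nt^{-n})=\lambda_0(p_i^np_{i+1}^{-n}),
\]
which gives (D2).
\end{proof}

\section{The Detection Theorem in the hyperbolic case}\label{Hyperbolic}

\subsection{One axis}

Let $s$ be a hyperbolic lift with axis $A_s$. List the edges of $A_s$ in order as $\epsilon_i$ ($i\in\Z$), so that $s\epsilon_i=\epsilon_{i+\ell}$ with $\ell\ge1$. Let $v_i$ be the vertex between $\epsilon_i$ and $\epsilon_{i+1}$. Put $x_i=x_{\epsilon_i}$, and let $p_i$ be the lift fixing $x_i$. The \emph{piece} $\pi_i:=[x_i,x_{i+1}]$ is a non-trivial path in $B_{v_i}$. Writing $p=p_0$, we have
\begin{align}
[x_0,\,s^np^{-n}x_0]&=[x_0,x_{n\ell}]=\pi_0\pi_1\cdots\pi_{n\ell-1},\label{Tail}\\
\pi_{i+j\ell}&=s^jp_i^{-j}\,[x_i,\,p_i^jp_{i+1}^{-j}x_{i+1}].\label{Piece}
\end{align}
Both $p_i$ and $p_{i+1}$ fix $v_i$, so $d_i:=\deg(p_i,p_{i+1})$ is defined. Since $s^jp_i^{-j}\in F$, equation \eqref{Piece} shows that $d_i$ is the least $d\ge0$ for which $\pi_{i+j\ell}$ has length $O(j^d)$. In particular $d_{i+\ell}=d_i$. Put $d_s=1+\max_i d_i$. By \eqref{Tail},
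\begin{equation}\label{Upper}
|s^np^{-n}|=O(n^{d_s}).
\end{equation}

\begin{lem}[The Axis Lemma]\label{Axis}
Let $C$ be a separable set which misses a ray of $A_s$. There are a subgroup $S$, an $S$-invariant cochain $\lambda$ vanishing on $B_w$ for all $w\in C$, and $c>0$ such that $\lambda(s^np^{-n})\ge cn^{d_s}$ for all large periods $n$ of $S$.
\end{lem}

\begin{proof}
Choose $i$ with $d_i=d_s-1$ and $v:=v_i\notin C$. We first find an $S_0$-invariant cochain $\lambda_0$, a period $k$ of $S_0$ and $c_0>0$ such that
\begin{equation}\label{Positive}
\lambda_0(\pi_{i+j\ell})\ge c_0j^{d_i}\quad\text{for all large }j\in k\N.
\end{equation}
By \eqref{Piece}, \eqref{Period} and \eqref{Cochain}, the left side equals $\lambda_0(p_i^jp_{i+1}^{-j})+\lambda_0(\pi_i)$. If $p_i\ne p_{i+1}$, then (D2) provides $\lambda_0$. If $p_i=p_{i+1}$, use residual finiteness to choose $S_0$ with $x_{i+1}\notin S_0x_i$, and let $\lambda_0$ be the coboundary of the indicator function of $S_0x_{i+1}$. The left side of \eqref{Positive} is then $1$, and $d_i=0$.

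The vertices of $A_s$ outside $\langle s^k\rangle v$ form finitely many $\langle s^k\rangle$-orbits. By the Separation Lemma, we may choose $S\le S_0$ so that $Sv$ misses both these orbits and $C$. The set
\[
J=\{j\in\Z\mid s^jv\in Sv\}
\]
is then a subgroup of $k\Z$, and it is non-trivial by (T2). The vertices of $A_s$ in $Sv$ are exactly the $v_{i+j\ell}$ with $j\in J$.

Let $\lambda$ be the cut-off of $\lambda_0$ to $Sv$. For a period $n$ of $S$, equation \eqref{Tail} gives
\[
\lambda(s^np^{-n})=\sum_{\substack{j\in J\\ 0\le i+j\ell<n\ell}}\lambda_0(\pi_{i+j\ell}).
\]
By \eqref{Positive}, this is at least a positive multiple of $n^{d_i+1}$ when $n$ is large.
\end{proof}

\subsection{Completing the induction}

\begin{proof}[{\bf Proof of the Detection Theorem}]
Let $s\ne t$ be lifts. By the Segment Lemma, we may assume that at least one is hyperbolic.

Suppose first that both are hyperbolic with the same axis. Their commutator lies in $F$ and fixes this axis pointwise, so it is trivial by (T1). Thus $s^nt^{-n}=w^n$, where $w=st^{-1}\ne1$. Since $w$ belongs to a basis of a subgroup of finite index, $(s,t)$ has degree one.

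Now exclude this case. If $s$ is hyperbolic, define $p$ and $d_s$ as above. If $s$ is elliptic, put $p=s$, $d_s=0$ and $A_s=\emptyset$. Define $q$, $d_t$ and $A_t$ from $t$ in the same way. Both $p$ and $q$ are elliptic, and
\begin{equation}\label{Three}
s^nt^{-n}=(s^np^{-n})\,(p^nq^{-n})\,(t^nq^{-n})^{-1}.
\end{equation}
Put $d=\max\{d_s,\deg(p,q),d_t\}\ge1$. Then (D1) follows from \eqref{Upper} and the Segment Lemma. It remains to prove (D2).

If $d_s,d_t<d$, take $\lambda$ from (D2) for $(p,q)$. By \eqref{Cochain}, the outer factors of \eqref{Three} contribute only $O(n^{d-1})$, so the same $\lambda$ serves for $(s,t)$.

Otherwise, by symmetry, $d=d_s$ and $s$ is hyperbolic. Let $C$ consist of the vertices of $A_t$ and the finite set $P$ given by the Segment Lemma for $(p,q)$. This set is separable. It misses a ray of $A_s$, because $A_s\cap A_t$ is empty or a connected proper subset of $A_s$. Take $S$ and $\lambda$ from the Axis Lemma, and let $n$ be a period of $S$. Then $\lambda$ vanishes on the second factor of \eqref{Three} by the Segment Lemma. It vanishes on the third, which is either trivial or given by \eqref{Tail} for $t$. Hence
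\[
\lambda(s^nt^{-n})=\lambda(s^np^{-n})\ge cn^d
\]
for all large periods $n$ of $S$. This proves (D2), and with it the Detection Theorem and the Main Theorem.
\end{proof}

\end{document}
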